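# Equal Arms without Actuation along the Arms: Core Noise Requirements and GW Sensitivities of AMIGO

Claude

*Autonomous unpublished manuscript*

AMIGO (Astrodynamical Middle-frequency Interferometric Gravitational-wave Observatory) is a proposed three-spacecraft detector with 10,000 km arms. Its published equal-arm option requires pushing the test masses with up to 15 nm s⁻². If LISA Pathfinder electronics applied this along the arms, the actuation noise alone would exceed the acceleration noise requirement. In this paper, we show that forces normal to the formation plane suffice to keep the three arms exactly equal, and to restore equality after a disturbance, in any smooth gravitational field as long as the plane keeps turning. The size of the triangle changes slowly, and the test masses remain in free fall along all the arms. To first order in the perturbations, in a coplanar model of the solar system, the normal acceleration over 600 days is at most 4.3 nm s⁻² at 10° behind the Earth and 1.0 nm s⁻² at 20°. Under stated hardware assumptions, ordinary Michelson interferometry then reaches the b-AMIGO, AMIGO and e-AMIGO design sensitivities to within 0.25%. The fixed 60° angles also allow one test mass per spacecraft. For isotropic force noise, the low-frequency strain noise is then lower than the design value by a factor of 1.15, and lower than our estimate for the published equal-arm option by a factor of 1.5.

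# 1. Introduction

Between the bands of the ground-based interferometers and of LISA lies the mid-frequency gravitational-wave (GW) band, 0.1–10 Hz. It contains the mergers of intermediate-mass black holes and the early inspirals of stellar-mass binaries. AMIGO is designed to cover this band with three drag-free spacecraft (S/C) in a LISA-like heliocentric formation [1, 2].

Ni [1] set the core noise requirements of baseline AMIGO (b-AMIGO), AMIGO and enhanced AMIGO (e-AMIGO), and gave their sensitivities. Laser frequency noise is to be removed either by time-delay interferometry (TDI) or by holding the arms equal. For the second option, Ni, Wang and Wu [2, 3] keep one S/C on a geodesic and force the other two onto a rigid triangle. Their best AMIGO orbit, 8°–12° behind the Earth for 600 days, needs up to 15 nm s⁻². Ref. [1] leaves open whether this can be applied quietly enough. Refs. [1–3] suggest alternating between two test masses.

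Rigid triangles have also been studied for LISA [4] and B-DECIGO [5], with control forces that are not restricted to the normal of the plane. Optimizing geodesic orbits [6–8] reduces the arm-length differences but does not remove them. LISA applies forces transverse to the arms in order to keep its test masses centred [9]. We know of no earlier use of such forces to equalize the arms.

In this paper, we use the fact that a Michelson interferometer needs equal arms but not constant ones. Section 2 states the requirements and evaluates the noise of actuation along the arms. Subsection 2.1 constructs the new formation exactly, Subsection 2.2 bounds its actuation, and Subsection 2.3 gives the noise requirements and sensitivities. Section 3 discusses extensions and limitations. All results are analytic.

# 2. Equal-Arm AMIGO

For 10 mHz < $f$ < 10 Hz, Ref. [1] requires the acceleration noise not to exceed

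$$S_a=S_0\,[1+(f/0.3\ {\rm Hz})^4],\qquad S_0=9\times10^{-30}\ {\rm m^2\,s^{-4}\,Hz^{-1}}. \tag{1}$$

The laser metrology noise $S_p^{1/2}$ is 12, 3.8 and 0.5 fm Hz$^{-1/2}$ for b-AMIGO, AMIGO and e-AMIGO. The averaged sensitivity of one Michelson X channel is

$$S_n^{1/2}=\Big(\frac{20}{3}\Big)^{1/2}\frac1L\Big[1+\Big(\frac{f}{1.29f_*}\Big)^2\Big]^{1/2}\Big[S_p+\frac{S_{\rm eff}}{(2\pi f)^4}\Big]^{1/2}, \tag{2}$$

with $S_{\rm eff}=4S_a$, $L=10^7$ m and $f_*=c/2\pi L$ [1, 10]. Exact averaged responses are known [11]. We keep the approximate response in (2) so that all comparisons use the same convention.

The LISA Pathfinder (LPF) actuation model [12] contains two noise terms relevant here. Consider an applied acceleration $a$ within an authority $a_0$.

- A voltage gain noise $S_G$ gives the acceleration noise $2aS_G^{1/2}$ (Eq. (6) of [12]). The LPF specification was $S_G^{1/2}=2\times10^{-6}$ Hz$^{-1/2}$ at 1 mHz.
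- An additive voltage noise $S_v^{1/2}\approx2\ \mu$V Hz$^{-1/2}$ gives the white noise $2(|\partial_xC|/M)S_va_0$ (Eq. (13) of [12]). The ratio of capacitance gradient to mass follows from $a_0=|\partial_xC|V_{\max}^2/2M$, with $a_0=1.15$ nm s⁻² at $V_{\max}=4.5$ V.

Together these give

$$S_{\rm act}=(9.1\times10^{-22}\ {\rm m\,s^{-2}\,Hz^{-1}})\,a_0+4a^2S_G. \tag{3}$$

We assume that the white term extends through the AMIGO band, and that $S_G$ there does not exceed its 1 mHz specification. Like Ref. [1], we take the 15 nm s⁻² of the published option as the authority needed along the sensitive axes. The white term alone is then $(3.7\ {\rm fm\,s^{-2}\,Hz^{-1/2}})^2=1.5\,S_0$. *With these electronics the published option misses requirement (1) below about 0.3 Hz, even with perfectly stable gain.*

## 2.1. Orbit

Let $\mathbf x_j$ ($j=1,2,3$) be the positions of the S/C, each following its test masses, and let $\mathbf N$ be the unit normal to their plane. We allow only the actuation

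$$\ddot{\mathbf x}_j=\mathbf g_j+a_j\mathbf N,\qquad a_1+a_2+a_3=0. \tag{4}$$

The gravitational accelerations $\mathbf g_j$ may be any smooth functions of the three positions and of time. Since $\mathbf N$ is perpendicular to every arm, no force acts along any sensitive axis.

**Result 1.** *Fix a rate $\sigma>0$. As long as the S/C are not collinear and $\dot{\mathbf N}\ne0$, there is exactly one choice of the $a_j$, as functions of time, positions and velocities, for which $y_1=L_1^2-L_3^2$ and $y_2=L_2^2-L_3^2$ obey*

$$(d/dt+\sigma)^3y_{1,2}=0. \tag{5}$$

*Thus the arm lengths $L_k$ stay exactly equal if $y_{1,2}$ and their first two derivatives vanish initially. Otherwise $y_{1,2}$ decay exponentially.*

*Derivation.* We use input–output linearization [13]. Let $\Delta_k$ denote the difference across arm $k$, taken cyclically, and put $\mathbf r_k=\Delta_k\mathbf x$. Because $\mathbf r_k\cdot\mathbf N=0$,

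$$\frac{d^2L_k^2}{dt^2}=2|\dot{\mathbf r}_k|^2+2\,\mathbf r_k\cdot\Delta_k\mathbf g ,$$

which does not contain the actuation. Differentiating once more, with $w_k=\mathbf N\cdot\dot{\mathbf r}_k$, gives

$$\frac{d^3L_k^2}{dt^3}=4w_k\,\Delta_ka+4\,\dot{\mathbf r}_k\cdot\Delta_k\mathbf g+2\frac{d}{dt}(\mathbf r_k\cdot\Delta_k\mathbf g). \tag{6}$$

The last two terms depend only on time, positions and velocities. Eliminate $\Delta_3a=-\Delta_1a-\Delta_2a$. Then (5) is a linear system for $(\Delta_1a,\Delta_2a)$ with matrix

$$4\begin{pmatrix}w_1+w_3&w_3\\ w_3&w_2+w_3\end{pmatrix}.$$

Since $\sum w_k=0$, its determinant is $16(w_1w_2+w_2w_3+w_3w_1)=-8\sum w_k^2$. Now $w_k=-\dot{\mathbf N}\cdot\mathbf r_k$, and $\dot{\mathbf N}$ lies in the plane spanned by the arms. The determinant therefore vanishes only if $\dot{\mathbf N}=0$. Finally, the differences $\Delta_ka$ and the condition $\sum a_j=0$ fix the $a_j$. ∎

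Physically, the normal forces control how fast the plane turns, and the turning produces a different centrifugal stretch in each arm.

We next need the equations of the equal-arm motion. Choose a right-handed orthonormal frame $(\mathbf e_1,\mathbf e_2,\mathbf N)$ and put $\mathbf m=\mathbf e_1+i\mathbf e_2$. Dot products are bilinear, and a star denotes complex conjugation. With $\ell=L/\sqrt3$ and $\psi_j=\phi+2\pi j/3$, write

$$\mathbf x_j-\mathbf x_c=\ell\,{\rm Re}(e^{-i\psi_j}\mathbf m),\qquad \mathbf g_j-\mathbf g_c=\ell\,{\rm Re}\big[e^{-i\psi_j}(A^*\mathbf m+\tfrac12B\,\mathbf m^*+C\,\mathbf N)\big]. \tag{7}$$

The subscript $c$ denotes the mean over the three S/C. The second relation defines $A$, $B$ and $C$ uniquely, without approximation. A symmetric traceless tidal tensor $T$ contributes

$$A=-\tfrac12\mathbf N\cdot T\mathbf N,\qquad B=\mathbf m\cdot T\mathbf m,\qquad C=\mathbf N\cdot T\mathbf m. \tag{8}$$

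Let $\boldsymbol\omega$ be the angular velocity of the triangle, with $\omega_N=\boldsymbol\omega\cdot\mathbf N$ and $W=\boldsymbol\omega\cdot\mathbf m$. Then $\dot{\mathbf m}=-i(\omega_N-\dot\phi)\mathbf m+iW\mathbf N$ and $\dot{\mathbf N}={\rm Im}(W\mathbf m^*)$. Differentiate (7) twice and compare the coefficients of $\mathbf m$, $\mathbf m^*$ and $\mathbf N$ in (4). This gives

$$\ddot\ell/\ell=\omega_N^2+\tfrac12|W|^2+{\rm Re}\,A,\qquad \frac{d}{dt}(\ell^2\omega_N)=\ell^2\,{\rm Im}\,A,\qquad W^2=B, \tag{9}$$

$$a_j=L\,{\rm Re}(u\,e^{-i\psi_j}),\qquad \sqrt3\,u=i(\dot W+2W\dot\ell/\ell)+(\omega_N+\dot\phi)W-C. \tag{10}$$

Equations (9), together with $\ddot{\mathbf x}_c=\mathbf g_c$, are exact and closed. They can be integrated in any ephemeris while $B\neq0$, and (10) then gives the actuation. The condition $B\ne0$ is the same as $\dot{\mathbf N}\neq0$.

## 2.2. Actuation requirement

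In this subsection the units are 1 AU and $1/n$, where $n=2\pi$/yr. In physical units, $|a_j|\le n^2L|u|$, and $n^2L=396$ nm s⁻² for AMIGO.

Let $\hat{\mathbf x}$ point from the Sun to the centroid, let $\hat{\mathbf z}$ lie along the centroid's orbital angular momentum, and let $\hat{\mathbf y}=\hat{\mathbf z}\times\hat{\mathbf x}$. Define

$$\mathbf P=\tfrac12(\hat{\mathbf x}-\sqrt3\,\hat{\mathbf z}),\qquad \mathbf N_0=\tfrac12(\sqrt3\,\hat{\mathbf x}+\hat{\mathbf z}),\qquad \mathbf m_0=\mathbf P+i\hat{\mathbf y}.$$

For a circular orbit in the linear solar tide, (9) has the usual LISA solution [6]: $\mathbf m=\mathbf m_0$, $\dot\phi=-1$, $\omega_N=-\frac12$, $W=-\frac{\sqrt3}2$ and $u=0$. Here $B=\frac34$, so (9) is analytic in a neighbourhood of this solution. On a fixed time interval, the errors of the following linearization are therefore of second order.

**Linearization.** Let $\mathbf F$ be the non-Keplerian heliocentric acceleration of the centroid. Write its distance from the Sun as $1+\varrho$ and its angular rate as $1+\eta$. The frame $(\hat{\mathbf x},\hat{\mathbf y},\hat{\mathbf z})$ rotates with angular velocity $(1+\eta)\hat{\mathbf z}+F_z\hat{\mathbf x}$, and

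$$\ddot\varrho=3\varrho+2\eta+F_x,\qquad \dot\eta=-2\dot\varrho+F_y. \tag{11}$$

Put $\ell=\ell_0(1+\lambda)$ and $\omega_N=-\frac12+s$. Describe the tilt of the plane by $Z=Z_1+iZ_2$, with

$$\mathbf N=\mathbf N_0+(Z_1\mathbf P+Z_2\hat{\mathbf y})/\sqrt3,\qquad \mathbf m=\mathbf m_0-Z\mathbf N_0/\sqrt3 .$$

The kinematics gives

$$W=-\tfrac{\sqrt3}{2}(1+\eta)+\tfrac12F_z+(i\dot Z-\tfrac12Z)/\sqrt3,\qquad \omega_N-\dot\phi=\tfrac12(1+\eta-Z_1+\sqrt3F_z).$$

The linear solar tide is $(1-3\varrho)(3\hat{\mathbf x}\hat{\mathbf x}-\mathbb 1)$. Let $\alpha,\beta,\chi$ be all the other contributions to $A,B,C$. From (8),

$$A=-\tfrac58+\tfrac{15}8\varrho-\tfrac34Z_1+\alpha,\qquad B=\tfrac34(1-3\varrho-2Z)+\beta,$$

$$C=\tfrac{3\sqrt3}4(1-3\varrho+\tfrac13Z_1-Z)+\chi .$$

Hence $W=-\sqrt B=-\frac{\sqrt3}2(1-\frac32\varrho-Z+\frac23\beta)$, and (9) becomes

$$i\dot Z-2Z=\tfrac32\eta+\tfrac94\varrho-\beta-\tfrac{\sqrt3}2F_z, \tag{12}$$

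$$\ddot\lambda=-s+\tfrac34\varrho-\tfrac32Z_1+{\rm Re}(\alpha+\tfrac12\beta),\qquad \dot s=\dot\lambda+{\rm Im}\,\alpha . \tag{13}$$

Using (12) to eliminate $\dot Z$ from (10), we obtain

$$u=Z-\tfrac12Z_1+\eta+\tfrac94\varrho-s-i\dot\lambda+\tfrac34i\dot\varrho-\tfrac13i\dot\beta-\chi/\sqrt3 . \tag{14}$$

These equations decouple in the variables

$$E=-3\varrho-2\eta+i\dot\varrho,\qquad V=s-\tfrac12Z_1-2\eta-\tfrac{15}4\varrho+i(\dot\lambda-Z_2+\tfrac14\dot\varrho).$$

Differentiating $E$ and $V$, and substituting (11)–(13), gives the following.

**Result 2.** *To first order, with $q=\alpha^*-\frac12\beta$,*

$$\dot E+iE=iF_x-2F_y,\qquad \dot V+iV=i\big(q+\tfrac14F_x-\tfrac{\sqrt3}2F_z\big)-2F_y, \tag{15}$$

$$u=\tfrac12{\rm Re}\,E+i\,{\rm Im}\,E-V-\tfrac13i\dot\beta-\chi/\sqrt3 . \tag{16}$$

The initial values $E(0)$ and $V(0)$ are free, and are set at deployment. The equations are linear, so we can treat each perturbation separately and add the solutions.

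**Solar nonlinearity.** At an offset $\mathbf r$ from the centroid, the quadratic part of the solar field is $3x\mathbf r-\frac12(15x^2-3r^2)\hat{\mathbf x}$, where $x=\mathbf r\cdot\hat{\mathbf x}$. On the nominal triangle $x=\frac12\ell\cos\psi_j$ and $e^{3i\psi_j}=e^{3i\phi}$. With $\epsilon=\ell/{\rm AU}=3.86\times10^{-5}$, the decomposition (7) gives

$$\alpha=-\tfrac{15}{64}\epsilon e^{-3i\phi},\qquad \beta=\tfrac{33}{32}\epsilon e^{3i\phi},\qquad \chi=-\tfrac{15\sqrt3}{32}\epsilon e^{3i\phi}.$$

The periodic solution has $E=0$, $V=\frac38\epsilon e^{3i\phi}$ and $Z=-\beta$. Therefore

$$u=-\tfrac{15}{16}\epsilon e^{3i\phi},\qquad \dot\lambda=-\tfrac{21}{32}\epsilon\sin3\phi . \tag{17}$$

The actuation amplitude is 14 pm s⁻².

**Planets.** We take the planets to move in the orbital plane of the centroid, so that $F_z=0$. Choose constants $\bar q$ and $\bar{\mathbf F}$, and put $\delta q=q-\bar q$ and $\delta\mathbf F=\mathbf F-\bar{\mathbf F}$. Start from $E(0)=\bar F_x+2i\bar F_y$ and $V(0)=\bar q+\frac14\bar F_x+2i\bar F_y$. With $\tau=t-t'$, the solution of (15) gives

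$$u=\tfrac14\bar F_x-\bar q-\tfrac13i\dot\beta-\frac{\chi}{\sqrt3}+\int_0^t\Big[-ie^{-i\tau}\delta q+\tfrac14(\sin\tau+3i\cos\tau)\,\delta F_x+\cos\tau\,\delta F_y\Big]dt'. \tag{18}$$

Consider a planet of mass $\mu$, in solar masses, at distance $d$ in the direction $\hat{\mathbf d}$. Its tide is $T=\gamma(3\hat{\mathbf d}\hat{\mathbf d}-\mathbb 1)$, with $\gamma=\mu/d^3$. From (8),

$$q=(\hat{\mathbf y}-i\mathbf P)\cdot T\hat{\mathbf y},\qquad \beta=3\gamma(\hat{\mathbf d}\cdot\mathbf m_0)^2,\qquad \chi=3\gamma(\hat{\mathbf d}\cdot\mathbf N_0)(\hat{\mathbf d}\cdot\mathbf m_0).$$

Hence $|q|\le\|T\|=2\gamma$ and $|\chi|\le\frac32\gamma$. Let the planet's speed in the rotating frame be $v$, with components $v_\parallel$ along $\hat{\mathbf d}$ and $v_\perp$ across it. Then $\frac13|\dot\beta|\le\gamma(3|v_\parallel|+2v_\perp)/d\le\sqrt{13}\,\gamma v/d$. Equation (18) now yields

$$|u|\le\big(|\bar q|+\tfrac14|\bar F_x|\big)+\Big|\int_0^t|\delta q|\,dt'\Big|+\tfrac54\Big|\int_0^t|\delta\mathbf F|\,dt'\Big|+\sqrt{13}\,\frac{\gamma v}{d}+\tfrac{\sqrt3}2\gamma . \tag{19}$$

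We put $t=0$ at mid-mission, so that 600 days corresponds to $|t|\le5.161$. At this order the forcing is evaluated on the unperturbed orbit. Let $\gamma_{\max}=\mu/d_{\min}^3$.

*Earth and Moon.* Their barycentre has eccentricity 0.0167. In the rotating frame it stays within 0.034 of its mean position and has $v\le0.034$. The mean position is at distance $d_0=2\sin(\theta/2)$, where $\theta$ is the trailing angle. We take $\bar q$ and $\bar{\mathbf F}$ at the mean position, and set $d_{\min}=d_0-0.034$ and $\gamma_0=\mu/d_0^3$. Then $|\bar q|\le2\gamma_0$ and $|\bar F_x|\le\mu/2d_0+\mu$. The second and third derivatives of $\mu/d$ have norms $2\mu/d^3$ and $6\mu/d^4$. Integrating them along the displacement gives

$$|\delta q|\le2(\gamma_{\max}-\gamma_0),\qquad |\delta\mathbf F|\le\mu(d_{\min}^{-2}-d_0^{-2})+0.072\mu .$$

The last term accounts for the acceleration of the Sun.

*Other planets.* We use circular orbits of radius $r$, with $\bar q=0$ and $\bar{\mathbf F}=0$. Then $d_{\min}=|1-r|$ and $v=r|r^{-3/2}-1|$. For the outer planets, $|\mathbf F|\le2\gamma_{\max}$. For the inner planets, $|\mathbf F|\le\mu/d^2+\mu/r^2$.

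For Venus ($r=0.7233$), 300 days is less than one synodic period, and the relative angular rate is 0.6256. Therefore

$$\int d^{-2}dt\le\frac{2\pi}{0.6256\,(1-r^2)}=21.1,\qquad \int|q|\,dt\le\frac{2\mu}{d_{\min}}\times21.1 .$$

For the remaining planets we replace $d$ by $d_{\min}$ throughout.

**Table 1.** The five terms of (19), in order, in units of $10^{-4}$ and rounded up.

| Body | $\mu$ | $d_{\min}$ | $v$ | 1 | 2 | 3 | 4 | 5 | Sum |
|---|---|---|---|---|---|---|---|---|---|
| Earth, $\theta=10°$ | $3.04\times10^{-6}$ | 0.1403 | 0.034 | 11.6 | 54.4 | 3.6 | 9.7 | 9.6 | 88.9 |
| Earth, $\theta=20°$ | $3.04\times10^{-6}$ | 0.3133 | 0.034 | 1.5 | 2.8 | 0.4 | 0.4 | 0.9 | 6.0 |
| Venus | $2.448\times10^{-6}$ | 0.2767 | 0.453 | 0 | 3.8 | 1.0 | 6.9 | 1.1 | 12.8 |
| Jupiter | $9.548\times10^{-4}$ | 4.203 | 4.77 | 0 | 1.4 | 1.7 | 0.6 | 0.2 | 3.9 |

In the same units, Mars, Mercury and Saturn contribute 0.66, 0.24 and 0.13, and Uranus and Neptune together less than 0.01. The solar term (17) contributes less than 0.4. Adding these and multiplying by $n^2L$ gives the following.

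**Result 3.** *In this model, to first order and for all planetary phases, the normal actuation over 600 days satisfies*

$$|a_j|\le4.3\ {\rm nm\,s^{-2}}\quad(\theta=10°),\qquad |a_j|\le1.0\ {\rm nm\,s^{-2}}\quad(\theta=20°). \tag{20}$$

*The actuation along the arms is zero.*

The first case trails the Earth by 8°–12° and lasts 600 days, as does the 15 nm s⁻² orbit of Ref. [2]. The second lies within the nominal LPF authority.

The bounds assume that all the terms add in phase. For comparison, if the Earth is the only planet and its orbit is circular, (18) gives the constant $u=\frac14F_x-\gamma_0[2-\frac94\sin^2(\theta/2)]$. This corresponds to 0.45 nm s⁻² at 10° and 56 pm s⁻² at 20°.

## 2.3. Noise requirement and GW sensitivity

**Actuation noise.** The normal actuation reaches the sensitive axes only through crosstalk. We require a crosstalk coefficient

$$\kappa\le5\times10^{-3}, \tag{21}$$

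and assume that the normal actuators obey (3). LPF reported crosstalk of this order in its torque-to-force channel [12].

With $a=a_0=4.3$ nm s⁻², the noise along the arms is $\kappa S_{\rm act}^{1/2}\le8.7\times10^{-17}$ m s⁻² Hz$^{-1/2}$. This is below $0.001S_0$ in power. The slowly varying leaked acceleration is at most 22 pm s⁻². It can be cancelled within the 26 pm s⁻² authority of LPF's low-noise configuration [12], which by (3) adds less than $0.004S_0$. *In total, the formation control adds less than 0.5% to the noise power (1), and less than 0.25% to the strain noise.*

**Laser frequency noise.** In the frame of the centroid, the round-trip time along an arm is $2L/c$ to first order in the velocities, with $L$ evaluated at the reflection. A common change of the arm lengths therefore does not spoil the Michelson cancellation.

A residual arm difference $\Delta L$ produces the length noise $2\Delta L\,S_\nu^{1/2}/\nu$, while the metrology noise is $2S_p^{1/2}$. Keeping the former below 1% of the latter in power requires

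$$|\Delta L|\le0.1\,\nu\,(S_p/S_\nu)^{1/2}. \tag{22}$$

For a 1064 nm laser with $S_\nu^{1/2}=30$ Hz Hz$^{-1/2}$, the tolerances are 11, 3.6 and 0.47 mm for the three versions. The constant-arm option has the same tolerances. As in Ref. [1], this non-core noise is not included in (2).

**Sensitivity.** Let $D=e^{-if/f_*}$, and let $\mathbf n_j$ be the unit vector from S/C 1 to S/C $j$. Displacements $\delta\mathbf x$ of the test masses at the two ends enter the round trip along this arm as

$$2D\,\mathbf n_j\cdot\delta\mathbf x_j-(1+D^2)\,\mathbf n_j\cdot\delta\mathbf x_1 .$$

Each round trip also contains two independent metrology noises. Let $S_{\rm cross}$ be the real cross-spectrum of the two acceleration noises at the vertex. The difference of the two round trips then has the spectrum $4[S_p+S_{\rm eff}/(2\pi f)^4]$, where

$$S_{\rm eff}=2S_a+2(S_a-S_{\rm cross})\cos^2(f/f_*). \tag{23}$$

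The X channel is this Michelson signal multiplied by $1-D^2$, so (2) applies to both. Following Ref. [1], we replace $\cos^2(f/f_*)$ by its upper bound 1. There are three cases.

(a) *Published constant-arm option.* The best Michelson channel has its vertex on the geodesic S/C, so that only its two end masses are actuated. Keeping only the white term of (3) gives $S_{\rm eff}=4S_a+3.03S_0$.

(b) *Present formation, two test masses per S/C.* Here $S_{\rm cross}=0$ and $S_{\rm eff}=4S_a$. This is the design value of Ref. [1], now reached without TDI.

(c) *Present formation, one test mass per S/C.* The arms always meet at 60°, and both in-plane directions are free of actuation. One mass with two fixed reflecting faces can therefore serve both arms, with no mechanism to follow a changing angle. Single-mass payloads are an existing idea [14, 15], and the effect of correlated test-mass noise on TDI channels has been studied [16].

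Suppose that the force noise on this mass is isotropic in the plane, with spectrum $S_0$ per axis. Then $S_{\rm cross}=S_0\,\mathbf n_2\cdot\mathbf n_3=S_0/2$. We treat the rising part of (1) as uncorrelated, since it represents readout noise. This gives

$$S_{\rm eff}=4S_a-S_0 . \tag{24}$$

**Table 2.** Strain noise $S_n^{1/2}$ from (2), in units of $10^{-21}$ Hz$^{-1/2}$. The last two columns omit the control contribution of less than 0.25%.

| Frequency | Version | (a) Published equal-arm option | (b) This work, equal to the design value [1] | (c) This work, one mass |
|---|---|---|---|---|
| 10 mHz | all three | 520 | 392 | 340 |
| 0.1 Hz | b-AMIGO | 6.07 | 5.02 | 4.62 |
| 0.1 Hz | AMIGO | 5.31 | 4.07 | 3.56 |
| 0.1 Hz | e-AMIGO | 5.22 | 3.95 | 3.43 |

At low frequency, (b) improves on (a) by a factor of 1.33. Case (c) improves on (a) by a factor of 1.53 and on the design value by a factor of 1.15. Above 1 Hz, the three cases agree to within 0.5%.

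# 3. Discussion and Outlook

We now consider what can be extended and what remains to be shown.

(i) *The common change of size is unavoidable without in-plane forces.* Take the Earth as the only planet, on a circular orbit, so that $q$ and $\mathbf F$ are constant. By (11), the secular rates are $\dot\varrho=2F_y$ and $\dot\eta=-3F_y$. By (12) and (15), $Z$ and $V$ remain bounded. The definition of $V$ and (13) then give, for every solution,

$$\langle\dot\lambda\rangle=\langle\dot s\rangle=2\langle\dot\eta\rangle+\tfrac{15}4\langle\dot\varrho\rangle=\tfrac32F_y . \tag{25}$$

The values of $F_y$ are $9.9\times10^{-5}$ at 10° and $2.4\times10^{-5}$ at 20°. The arms therefore lengthen together at 0.30 and 0.07 mm s⁻¹, respectively. The solar term (17) adds an oscillation of 0.05 mm s⁻¹.

(ii) *Strictly constant arms.* In the same circular model, the size can be frozen by a small in-plane control that adds

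$$\alpha_c=\tfrac32iF_y-\tfrac{21}{16}\epsilon e^{-3i\phi}$$

to $A$. By (13), the first term cancels (25). By (15), the second term gives $\dot\lambda=\frac{21}{32}\epsilon\sin3\phi$, which cancels the oscillation in (17).

The first term is tangential, so its projection on an arm is one half of its magnitude. The load on a sensitive axis is therefore at most $n^2\ell(\frac34F_y+\frac{21}{16}\epsilon)$. This is 29 pm s⁻² at 10° and 16 pm s⁻² at 20°. These figures omit the Earth's eccentricity and the other planets, so they are not directly comparable with the ephemeris result of Ref. [2].

(iii) *Longer arms.* The planetary contributions to the actuation scale as $L$, and the solar contribution as $L^2$. For the 50,000 km AMIGO-5 of Ref. [1] at 20°, the bound becomes 5.1 nm s⁻². The control noise stays below 1% of $S_0$. The fivefold low-frequency gain of AMIGO-5 is thus also available in the equal-arm mode.

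(iv) *Status of the results.* Result 1 and Eqs. (9)–(10) are exact in Newtonian dynamics. Results 2 and 3 are of first order. Result 3 also omits the planetary inclinations and all eccentricities except the Earth's. We have not bounded the second-order terms. One of them is the drift away from the Earth, which is about 0.23° at either end of the 10° mission. An ephemeris integration of (9) is the natural next step.

(v) *Hardware and control.* The sensitivities rest on the noise model (3), on the crosstalk requirement (21) and, in case (c), on isotropic force noise. Attitude torques on the test masses and S/C self-gravity are present as in the geodesic mode. Known self-gravity can be included in $\mathbf g_j$ without affecting Result 1, but it is not counted in (20). Result 1 provides a stabilizing feedback law. We have not shown that this law attains the tolerance (22) with realistic navigation errors and actuator misalignments. If it does not, TDI can still be applied to the same data.
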